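# A short proof of local existence and uniqueness for the Hele-Shaw flow with smooth permeability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ross and Witt Nyström proved that the Hele-Shaw flow with smooth permeability exists for a short time, starting either from a point or from a smooth Jordan domain. Their proof uses moduli spaces of holomorphic discs and Donaldson's openness theorem for the complex Monge–Ampère equation. We obtain both cases from the ordinary inverse function theorem, applied to one equation for a function on the circle. For a point, the derivative to be inverted is a multiple of complex conjugation. For a domain, it is inverted by an explicit formula. Smoothness follows from rotation invariance, and uniqueness from the maximum principle.

## 1. Introduction

Smooth means $C^\infty$. We write $\mathbb D$ for the unit disc, $\mathbb T$ for the unit circle, and $\zeta=e^{i\theta}$. A *smooth Jordan domain* is the interior of a smoothly embedded circle in $\mathbb C$. A family $(\Omega_t)$ of such domains is *smooth* if, locally in $t$, the embeddings can be chosen smooth in $(t,\theta)$. This includes smoothness at an endpoint that belongs to the time interval.

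Let $\kappa$ be a smooth positive function, the permeability. A *Hele-Shaw flow* is a smooth family of smooth Jordan domains containing $0$ whose outward normal velocity is

$$V=\kappa\,|\nabla p_t|\quad\text{on }\partial\Omega_t. \tag{1}$$

Here $\Delta p_t=-\delta_0$ in $\Omega_t$ and $p_t=0$ on $\partial\Omega_t$. Equivalently, the boundary moves with velocity $-\kappa\nabla p_t$.

**Theorem** (Ross–Witt Nyström [12, Theorems 2.1 and 2.2]).

**(A)** *Let $\kappa$ be smooth and positive near $0$. For some $\epsilon>0$ there is a unique Hele-Shaw flow $(\Omega_t)_{0<t<\epsilon}$ with $\operatorname{diam}\Omega_t\to0$ as $t\to0$. It satisfies $\int_{\Omega_t}dA/\kappa=t$.*

**(B)** *Let $\Omega_0\ni0$ be a smooth Jordan domain, and let $\kappa$ be smooth and positive near $\partial\Omega_0$. For some $\epsilon>0$ there is a unique Hele-Shaw flow $(\Omega_t)_{0\le t<\epsilon}$ starting from $\Omega_0$.*

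*In both cases $\overline{\Omega_t}\subset\Omega_{t'}$ for $t<t'$.*

As in [12, §3.1], area in (A) is measured by $dA/\kappa$. The further results of [12], on quadrature domains and the inverse potential problem, are not discussed here.

### Previous work

For $\kappa=1$ and an analytic initial curve, (B) is due to Vinogradov and Kufarev [13], with simpler proofs by Reissig and von Wolfersdorf [11] and Lin [10]. Hedenmalm and Shimorin [8] treated analytic $\kappa$. They proved (B) for analytic curves, and (A) under a curvature condition that was later weakened in [7]. Parabolic methods apply to related problems. See Escher and Simonett [4] for injection through a fixed boundary, and Liang [9] for star-shaped Lipschitz domains with $\kappa=1$.

For the full theorem, the simplest proof I know of is the original one [12].

* For (A), it glues in an almost radial potential with $C^2$ estimates. It then solves a homogeneous Monge–Ampère equation on $\mathbb P^1\times\overline{\mathbb D}$ by Donaldson's openness theorem [3], and extracts the flow from the associated holomorphic discs.
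* For (B), it uses the Fredholm theory of a moduli space of discs. Transversality and the dimension come from the Schottky double, adjunction and Riemann–Roch.
* In both cases it identifies the flow through the converse of Richardson's moment theorem.

### What is new

The contribution of this paper is a proof that needs none of those tools and quotes no result about the Hele-Shaw flow. Choose a smooth $g$ with $g_{\bar z}=1/\kappa$ in the region the boundary will cross. We find the conformal maps $f:\mathbb D\to\Omega_t$ by solving

$$\text{negative-frequency part of }\ g\circ f|_{\mathbb T}\ =\ \overline{a\zeta} \tag{2}$$

in the single space $H^1(\mathbb T)$. The equation contains no derivative of $f$. The parameter $a$ is complex: its modulus is a time variable, and its argument rotates $f$. So smooth dependence on $a$ already gives smoothness in space and time.

Several ingredients have a history. Equation (2) expresses the existence of a generalised Schwarz function with a simple pole. That point of view comes from [12], as does the device of extending the data smoothly into $\Omega_0$. Nonlinear equations for a conformal map are classical in the inverse potential problem, in the work of Ivanov and Cherednichenko (see [2]). Deriving regularity from a symmetry is Angenent's parameter trick [1]. Lemma 3 is a weighted form of the "string equation" (see [6]). The uniqueness proof is the usual comparison argument, and uniqueness is also familiar from the weak theory [5].

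## 2. Classical facts

Besides textbook analysis, we use two facts from function theory. See [14, Chapters 8 and 2].

**(R) Kellogg's theorem.** A conformal map $\varphi$ of $\mathbb D$ onto a smooth Jordan domain extends to a diffeomorphism of the closures.

**(C) Cauchy transform.** Let $E$ be a bounded domain with smooth boundary and let $\rho\in C^\infty(\mathbb C)$. Then

$$C(z)=\frac1\pi\int_E\frac{\rho(\xi)}{z-\xi}\,dA(\xi)$$

is continuous on $\mathbb C$ and holomorphic off $\overline E$. On $\overline E$ it is the restriction of a smooth function on $\mathbb C$, and $C_{\bar z}=\rho$ in $E$.

If $\varphi(0)=0$ in (R), the Green function of the domain is $p=-\frac1{2\pi}\log|\varphi^{-1}|$. Hence

$$|\nabla p|\circ\varphi=\frac1{2\pi|\partial_\theta\varphi|}>0\quad\text{on }\mathbb T. \tag{3}$$

For a smooth family $(\Omega_t)$, let $d(t,z)$ be the signed distance from $z$ to $\partial\Omega_t$, negative inside. It is continuous, and smooth near its zero set. On that set $\nabla d$ is the outward unit normal and $\partial_td=-V$. In a Hele-Shaw flow $V>0$ by (3), so $t\mapsto d(t,z)$ has negative derivative at each of its zeros. Thus every flow satisfies $\overline{\Omega_t}\subset\Omega_{t'}$ for $t<t'$.

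## 3. The equation on the circle

Let $W=H^1(\mathbb T;\mathbb C)$, regarded as a real Banach space with norm $\|v\|^2=\sum(1+n^2)|\hat v(n)|^2$. This norm controls the supremum norm, and multiplication is continuous on $W$. Put

$$A_k=\{v\in W:\hat v(n)=0\text{ for }n<k\}.$$

Elements of $A_0$ extend holomorphically to $\mathbb D$, and those of $A_1$ vanish at $0$. We have $A_jA_k\subset A_{j+k}$, and a real-valued element of $A_0$ is constant.

Let $Pv=\sum_{n<0}\hat v(n)\zeta^n$. The kernel of $P$ is $A_0$. Its range $A_-$ consists of the complex conjugates of the elements of $A_1$. Given a smooth $g:\mathbb C\to\mathbb C$, define

$$\Phi:A_1\to A_-,\qquad \Phi(f)=P(g\circ f).$$

Equation (2) reads $\Phi(f)=\overline{a\zeta}$.

**Lemma 1.** *The map $\Phi$ is smooth, and $D\Phi(f)h=P\big[g_z(f)\,h+g_{\bar z}(f)\,\bar h\big]$.*

*Proof.* By the chain rule, composition with a smooth function $\mathbb C^m\to\mathbb C$ maps bounded subsets of $W^m$ to bounded subsets of $W$. Taylor's formula gives smooth functions $F_j$ on $\mathbb C^2$ with

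$$g(f+h)-g(f)-g_z(f)h-g_{\bar z}(f)\bar h=F_1(f,h)h^2+F_2(f,h)h\bar h+F_3(f,h)\bar h^2.$$

The right side is $O(\|h\|^2)$ in $W$. So $f\mapsto g\circ f$ is differentiable, and its derivative depends boundedly and linearly on $g_z\circ f$ and $g_{\bar z}\circ f$. These are maps of the same kind, so induction gives smoothness. ∎

**Lemma 2.** *Suppose that $\Phi(\varphi)=a_0\bar\zeta$ with $a_0\in\mathbb R$, and that $D\Phi(\varphi)$ is bijective. Then there is a smooth map $a\mapsto f_a\in A_1$, defined for complex $a$ near $a_0$, with $f_{a_0}=\varphi$ and $\Phi(f_a)=\overline{a\zeta}$. For some $\eta>0$,*

$$f_a(e^{i\alpha}\zeta)=f_{ae^{i\alpha}}(\zeta)\qquad(|a-a_0|<\eta,\ \ -\eta<\alpha<\eta,\ \ \zeta\in\mathbb T), \tag{4}$$

*and $f_a(e^{i\theta})$ is smooth in $(a,\theta)$ for $|a-a_0|<\eta$.*

*Proof.* By the inverse function theorem, $\Phi$ is a diffeomorphism from a neighbourhood $\mathcal U$ of $\varphi$ onto an open set. Put $f_a=(\Phi|_{\mathcal U})^{-1}(\overline{a\zeta})$.

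The rotation $T_\alpha v(\zeta)=v(e^{i\alpha}\zeta)$ is an isometry of $W$ that commutes with $\Phi$, and $T_\alpha\varphi\to\varphi$ as $\alpha\to0$. So for $(a,\alpha)$ near $(a_0,0)$ we have $T_\alpha f_a\in\mathcal U$ and $\Phi(T_\alpha f_a)=\overline{ae^{i\alpha}\zeta}$. This proves (4).

Evaluation at a fixed $\zeta\in\mathbb T$ is a bounded linear map on $W$. Hence the right side of (4) is smooth in $(a,\alpha)$, and so is the left side. Since $\zeta$ is arbitrary, the last claim follows. ∎

Now restrict $a$ to real values $s$. The Jacobian of $(s,\theta)\mapsto f=f_s(e^{i\theta})$ is

$$J=\operatorname{Im}\big(\overline{\partial_sf}\;\partial_\theta f\big).$$

**Lemma 3.** *Suppose that for all $s$ in some interval, $f_s$ is an embedding of $\mathbb T$, $J>0$, and $g_{\bar z}=1/\kappa$ on $f_s(\mathbb T)$. Then $J/\kappa(f)$ is a function $c(s)$ of $s$ alone, and the domains $f_s(\mathbb D)$ form a Hele-Shaw flow in the time $t=2\pi\int c(s)\,ds$.*

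*Proof.* By the argument principle, $f_s$ maps $\mathbb D$ conformally onto the interior of the curve $f_s(\mathbb T)$. This interior contains $f_s(0)=0$.

Let $S=g\circ f$. By the chain rule, in which the terms containing $g_z$ cancel,

$$\partial_sS\,\partial_\theta f-\partial_\theta S\,\partial_sf=g_{\bar z}(f)\big(\overline{\partial_sf}\,\partial_\theta f-\overline{\partial_\theta f}\,\partial_sf\big)=\frac{2iJ}{\kappa(f)}.$$

By (2), $S$ lies in $A_{-1}$ for each $s$, and hence so do its derivatives. Likewise the derivatives of $f$ lie in $A_1$. So the left side lies in $A_0$. Thus $J/\kappa(f)$ is a real-valued element of $A_0$, hence a constant $c(s)>0$.

By (3), the outward normal velocity with respect to $s$ is

$$\frac{J}{|\partial_\theta f|}=2\pi c(s)\,\kappa\,|\nabla p|.$$

In the time $t$ this is (1). ∎

## 4. Existence from a point

Choose $\rho\in C^\infty(\mathbb C)$ equal to $1/\kappa$ near $0$. By (C), applied to a disc, there is a smooth $g$ on $\mathbb C$ with $g_{\bar z}=\rho$ near $0$. Then $\Phi(0)=0$, and for $h\in A_1$,

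$$D\Phi(0)h=P\big[g_z(0)h+\rho(0)\bar h\big]=\rho(0)\,\bar h.$$

This is a bijection $A_1\to A_-$. Lemma 2, with $\varphi=0$ and $a_0=0$, gives $f_a=\kappa(0)a\zeta+O(|a|^2)$.

Put $\Gamma(a)=f_a(1)=\kappa(0)a+O(|a|^2)$. This is an orientation-preserving diffeomorphism near $0$. Iterating (4) gives

$$f_s(e^{i\theta})=\Gamma(se^{i\theta})\quad\text{for all }\theta.$$

So for small $s>0$ the map $f_s$ is an embedding of $\mathbb T$, and $J=s\det D\Gamma>0$. By Lemma 3, the domains $f_s(\mathbb D)=\Gamma(s\mathbb D)$, which shrink to $0$, form a Hele-Shaw flow in the time

$$t=2\pi\int_0^sc(s')\,ds'=\int_0^s\!\!\int_0^{2\pi}\frac{J}{\kappa(f)}\,d\theta\,ds'=\int_{\Gamma(s\mathbb D)}\frac{dA}{\kappa}.$$

This proves existence in (A). ∎

## 5. Existence from a Jordan domain

**Step 1: the choice of $g$.** Let $\varphi:\mathbb D\to\Omega_0$ be the conformal map with $\varphi(0)=0$ and $b:=\varphi'(0)>0$. Choose $\rho\in C^\infty(\mathbb C)$ equal to $1/\kappa$ near $\partial\Omega_0$. Apply (C) to $E=B\setminus\overline{\Omega_0}$, where $B$ is a large disc, and let $g$ be a smooth function on $\mathbb C$ with

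$$g(z)=C(z)-1/z\quad\text{on }\overline E.$$

Then $g_{\bar z}=\rho$ on $\overline E$. The function $C\circ\varphi$ is holomorphic in $\mathbb D$ and continuous on $\overline{\mathbb D}$. Therefore

$$g\circ\varphi\in-\frac1{b\zeta}+A_0. \tag{5}$$

That is, $\Phi(\varphi)=a_0\bar\zeta$ with $a_0=-1/b$.

**Step 2: the derivative is bijective.** Write $\langle\cdot\rangle$ for the mean over $\mathbb T$, and $\equiv$ for congruence modulo $A_1$. Put

$$N=-i\partial_\theta\varphi=\zeta\varphi',\qquad M=-i\partial_\theta(g\circ\varphi)=g_z(\varphi)N-\rho(\varphi)\bar N,\qquad w=2\rho(\varphi)|N|^2>0.$$

By (R), these functions are smooth, $N\in A_1$ and $1/N\in A_{-1}$. So multiplication by $N$ is a bijection of $W$ carrying $A_0$ onto $A_1$. By (5), $M\in\frac1{b\zeta}+A_0$, so $NM\equiv1$. Hence for $h\in A_0$,

$$N\big[g_z(\varphi)Nh+\rho(\varphi)\overline{Nh}\big]=NMh+w\operatorname{Re}h\equiv\langle h\rangle+w\operatorname{Re}h.$$

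Given $v\in A_-$, the equation $D\Phi(\varphi)(Nh)=v$ says that the expression in square brackets differs from $v$ by an element of $A_0$. It is therefore equivalent to

$$\langle h\rangle+w\operatorname{Re}h\equiv Nv. \tag{6}$$

Comparing Fourier coefficients of index $\le0$ shows that $Nv\equiv r+i\beta$ for exactly one real-valued $r\in W$ and one $\beta\in\mathbb R$. With $u=\operatorname{Re}h$, equation (6) becomes

$$\langle u\rangle+wu=r,\qquad\operatorname{Im}\langle h\rangle=\beta.$$

Dividing the first equation by $w$ and averaging determines $\langle u\rangle$. So there is exactly one solution $h\in A_0$, namely

$$u=\frac1w\Big(r-\frac{\langle r/w\rangle}{1+\langle1/w\rangle}\Big),\qquad h=\langle u\rangle+i\beta+2\sum_{n>0}\hat u(n)\zeta^n. \tag{7}$$

Thus $D\Phi(\varphi)$ is bijective, and Lemma 2 gives a smooth family $f_s$ with $f_{a_0}=\varphi$.

**Step 3: the curves move outward.** Write $\partial_sf|_{s=a_0}=Nh$ with $h\in A_0$. Differentiating $\Phi(f_s)=s\bar\zeta$ shows that $h$ solves (6) with $v=\bar\zeta$. Here $Nv=\varphi'\equiv b$, so $r=b$. At $s=a_0$, formula (7) gives

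$$J=\operatorname{Im}\big(\overline{Nh}\,iN\big)=|N|^2u=\frac{b\,|N|^2}{(1+\langle1/w\rangle)\,w}>0.$$

In particular, the signed distance from $f_s(\zeta)$ to $\partial\Omega_0$ vanishes at $s=a_0$ and has $s$-derivative $J/|N|>0$ there.

By compactness of $\mathbb T$, there is an interval $a_0\le s<a_1$ on which $f_s$ is an embedding of $\mathbb T$, $J>0$, and $f_s(\mathbb T)$ lies in $\overline E$ close to $\partial\Omega_0$. On these curves $g_{\bar z}=1/\kappa$. Lemma 3, with $t=2\pi\int_{a_0}^sc(s')\,ds'$, gives a Hele-Shaw flow starting from $\Omega_0$ and smooth up to $t=0$. This proves existence in (B). ∎

**Remark.** Suppose that $\kappa$ and $\partial\Omega_0$ are real analytic. In Step 1 one may then take $g=C-1/z$ near $\partial\Omega_0$, where $C$ is the Cauchy–Kovalevskaya solution of $C_{\bar z}=1/\kappa$ with $C=0$ on $\partial\Omega_0$. Now (5) still holds, and $g_{\bar z}=1/\kappa$ on both sides of the curve. So the same proof also gives the flow for small negative times, as in [8, 12].

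## 6. Uniqueness

Let $(\Omega_t)$ and $(\Omega'_t)$ be Hele-Shaw flows, defined for $t<\epsilon$, that both shrink to $0$ or both start from $\Omega_0$. Fix $\lambda>1$ and $0<\tau<\epsilon$, and put $U_t=\Omega_{\lambda t+\tau}$. We claim that

$$\overline{\Omega'_t}\subset U_t\qquad\text{whenever }t>0\text{ and }\lambda t+\tau<\epsilon. \tag{8}$$

The inclusion holds for small $t$, because $U_t$ contains $\Omega_\tau$, which is a neighbourhood of $0$ or of $\overline{\Omega_0}$, respectively. It is also an open condition on $t$. So if (8) fails, it fails at a first time $T>0$.

By continuity $\Omega'_T\subset U_T$, and the two boundaries touch at some point $z$, with a common outward unit normal $\nu$. Let $p'$ and $p$ be the Green functions of $\Omega'_T$ and $U_T$. The difference $p-p'$ is harmonic in $\Omega'_T$ and nonnegative on its boundary, so $0\le p'\le p$ in $\Omega'_T$. Both functions vanish at $z$, so $|\nabla p'(z)|\le|\nabla p(z)|$. By (3), the normal velocities of the two families at $(T,z)$ satisfy

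$$V'=\kappa|\nabla p'|<\lambda\kappa|\nabla p|=V_U.$$

Choose $\sigma$ with $V'<\sigma<V_U$. The signed distances from the point $z-x\sigma\nu$ to $\partial\Omega'_{T-x}$ and to $\partial U_{T-x}$ are

$$x(V'-\sigma)+o(x)\qquad\text{and}\qquad x(V_U-\sigma)+o(x).$$

For small $x>0$, that point therefore lies in $\Omega'_{T-x}$ but not in $U_{T-x}$. This contradicts the choice of $T$ and proves (8).

Letting $\lambda\downarrow1$ and $\tau\downarrow0$ gives $\Omega'_t\subset\overline{\Omega_t}$, and taking interiors gives $\Omega'_t\subset\Omega_t$. By symmetry the two flows coincide. This completes the proof of the theorem. ∎
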